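\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}

\title{A short proof of the strong Erd\H{o}s-Hajnal property\\ for caterpillars and their complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A caterpillar is a tree in which some path contains every vertex of degree at least three; its legs may have any length. Liebenau and Pilipczuk, and independently Seymour and Spirkl, proved that a graph excluding a fixed caterpillar and its complement as induced subgraphs has two disjoint vertex sets of linear size with all or none of the edges between them.

We give a short proof of this theorem by induction on the caterpillar. The earlier proofs split the graph into many colour classes and develop a family of partial structures across them. Our induction hypothesis concerns a single connected set of vertices. The only result used without proof is R\"odl's theorem, which gives the usual reduction to sparse graphs.
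\end{abstract}

\section{Introduction}

In an arbitrary graph on $n$ vertices, one can guarantee a clique or an independent set of order $\log n$ and no more~\cite{es1935,e1947}. Erd\H{o}s and Hajnal~\cite{eh1989} conjectured that the guarantee becomes polynomial for \emph{$H$-free} graphs, that is, graphs with no induced copy of a fixed graph $H$.

One route to such a bound goes through pairs of sets. Two disjoint vertex sets are \emph{fully adjacent} if all edges between them are present, and \emph{anti-adjacent} if none is. A class of graphs has the \emph{strong Erd\H{o}s-Hajnal property} if, for some $\delta>0$, each of its members on $n\ge 2$ vertices has two fully adjacent or anti-adjacent sets, each of size at least $\delta n$. For classes closed under induced subgraphs this implies the polynomial bound; see~\cite{fp2008}.

Bousquet, Lagoutte, and Thomass\'e~\cite{blt2015} established the property for graphs excluding a path and its complement. Choromanski, Falik, Liebenau, Patel, and Pilipczuk~\cite{hooks} did the same for hooks. Paths and hooks are \emph{caterpillars}: trees in which some path contains every vertex of degree at least three. The following theorem is due to Liebenau and Pilipczuk~\cite{lp2017} and, independently, to Seymour and Spirkl. The four authors published it jointly in~\cite{lpss2019}.

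\begin{theorem}\label{thm:main}
Let $T$ be a caterpillar. Then the class of graphs that are both $T$-free and $\overline{T}$-free has the strong Erd\H{o}s-Hajnal property.
\end{theorem}

The proofs in~\cite{lp2017,lpss2019} pass to a sparse graph, split it into exponentially many colour classes, and use up the classes one at a time while maintaining a forest of partial structures. In~\cite{lp2017} this process runs inside an induction on the degree. In~\cite{lpss2019}, which has the simplest proof known to us, it is steered by a selection rule and analysed with a potential function. Chudnovsky, Scott, Seymour, and Spirkl later proved two generalizations by longer arguments. The one for subdivisions~\cite{csss2} repeats the process of~\cite{lpss2019}, and the one for all forests~\cite{csss1} applies Ramsey's theorem to the colour classes.

Our proof needs no colour classes, auxiliary forest, or potential function. For a rooted caterpillar $T$ we find one connected set $X$ with many non-neighbours, such that many vertices are roots of copies of $T$ that otherwise lie in $X$. To add a leg at the root, we take such a set $X_1$, and then a second one, $X_2$, among the non-neighbours of $X_1$. If many roots of $X_1$ have neighbours in $X_2$, then $X_2$ itself provides their new legs. If not, the two sets play symmetric roles. We then give legs to the roots of one of them, and the roots of the other serve as the non-neighbours.

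This induction hypothesis and this dichotomy are the contribution of the paper. The tools that carry them out are known. Enlarging a set until it first dominates a given share of one of several targets is the basic move of~\cite{lp2017,lpss2019}. Obtaining long legs from a connected set with a pendant path is the idea of the \emph{spires} of~\cite{lpss2019}, and the path comes from the argument of Gy\'arf\'as~\cite{gyarfas}, as adapted in~\cite{blt2015}. Caterpillars are also built by successive operations at a root in~\cite{lpss2019,csss2}.

\medskip

Section~\ref{sec:prelims} fixes notation and collects the standard tools. Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:conc} discusses its scope.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple. A set $X\se V(G)$ is \emph{connected} if it is nonempty and the induced subgraph $G[X]$ is connected. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$, and put
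\[
N[X]=X\cup N(X),\qquad R(X)=V(G)\sm N[X].
\]
We identify induced paths and components with their vertex sets.

A \emph{rooted caterpillar} is a rooted tree that can be obtained from a single edge, rooted at one end, by a sequence of the following operations.
\begin{itemize}
\item \emph{Extending the spine}: add a new vertex adjacent only to the root, and make it the root.
\item \emph{Adding a leg}: add a new path on $t\ge1$ vertices and join one of its ends to the root, which stays the root.
\end{itemize}
Every caterpillar $T$ is an induced subgraph of a rooted caterpillar. Indeed, $T$ consists of a path with pendant paths attached to its vertices. Start with an edge rooted at the first vertex of this path, and move along the path, adding the legs at each vertex in turn.

The reduction to sparse graphs rests on R\"odl's theorem; see Fox and Sudakov~\cite{fs2008} for a proof with better constants.

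\begin{theorem}[\cite{rodl}]\label{thm:rodl}
For every graph $H$ and every $\eps>0$ there is $\delta>0$ such that every $H$-free graph $G$ has a set $U$ of at least $\delta|V(G)|$ vertices for which $G[U]$ or its complement has at most $\eps|U|^2/2$ edges.
\end{theorem}

For a real number $m>0$, call a graph \emph{$m$-clean} if $|N[\{v\}]|\le m$ for every vertex $v$, and no two anti-adjacent sets both have size at least $m$. This is an uncoloured variant of a notion from~\cite{lp2017}. The property passes to induced subgraphs, and it is preserved when $m$ is increased.

To \emph{grow} a set inside a connected set $C$ means to start from the empty set and add vertices of $C$ one at a time, keeping the set connected. Unless we stop earlier, we reach $C$. In an $m$-clean graph, each step adds at most $m$ vertices to the closed neighbourhood of the set.

The next two lemmas are standard; compare~\cite{blt2015,lp2017,lpss2019}.

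\begin{lemma}\label{lem:comp}
An $m$-clean graph on at least $3m$ vertices has a component of size at least $m$. In any $m$-clean graph, such a component misses fewer than $m$ vertices.
\end{lemma}
\begin{proof}
If all components have size less than $m$, then some union of components has size at least $m$ and less than $2m$. It is anti-adjacent to the more than $m$ remaining vertices, a contradiction. The second statement holds because a component is anti-adjacent to the rest of the graph.
\end{proof}

\begin{lemma}\label{lem:path}
Let $t\ge1$ be an integer, let $G$ be a connected $m$-clean graph, and let $Y\se V(G)$ be nonempty with $|R(Y)|\ge 3tm$. Then $G-Y$ has an induced path $p_1\cdots p_t$ that meets $N(Y)$ exactly in $p_1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:comp}, $G[R(Y)]$ has a component $C$ with $|C|>(3t-1)m$. As $G$ is connected, some vertex $p_1\notin C$ has a neighbour in $C$, and necessarily $p_1\in N(Y)$. If $t=1$, we are done. Otherwise, more than $(3t-2)m$ vertices of $C$ are nonadjacent to $p_1$. Induction on $t$, applied to the graph $G[C\cup\{p_1\}]$ and the set $\{p_1\}$, gives $p_2\cdots p_t$.
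\end{proof}

\section{Proof of main theorem}\label{sec:proof}

For a rooted caterpillar $T$ and a set $X\se V(G)$, define
\[
S_T(X)=\{v\in V(G)\sm X:\ G[X\cup\{v\}]\text{ contains an induced copy of $T$ with root $v$}\}.
\]
The root of $T$ has a neighbour, so $S_T(X)\se N(X)$.

\begin{lemma}\label{lem:main}
For every rooted caterpillar $T$ there is $c(T)\ge1$ such that, for every $m>0$, every $m$-clean graph $G$ on at least $c(T)\,m$ vertices has a connected set $X$ with
\[
|S_T(X)|\ge m\qquad\text{and}\qquad |R(X)|\ge m.
\]
In particular, $G$ contains an induced copy of $T$.
\end{lemma}

We first deduce the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c$ be the constant of Lemma~\ref{lem:main} for a rooted caterpillar containing $T$, and let $\delta$ be given by Theorem~\ref{thm:rodl} for $H=T$ and $\eps=1/(8c)$. Let $G$ be $T$-free and $\overline T$-free, with $n\ge2$ vertices. We find two fully adjacent or anti-adjacent sets of size at least $\delta n/(4c)$.

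If $\delta n\le 4c$, two single vertices will do. Otherwise take $U$ from Theorem~\ref{thm:rodl} and put $m=|U|/(2c)>2$. Complementing $G$ if necessary, we may assume that $G[U]$ has average degree at most $m/4$. Then at least $|U|/2=cm$ of its vertices have degree at most $m/2\le m-1$. They induce a $T$-free graph, which by Lemma~\ref{lem:main} is not $m$-clean. This graph therefore has two anti-adjacent sets of size at least $m\ge\delta n/(2c)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We use induction on the number of operations that build the rooted caterpillar.

\medskip\noindent
\textbf{A single edge.}
Here $S_T(X)=N(X)$, and we take $c(T)=4$. By Lemma~\ref{lem:comp}, $G$ has a component with more than $3m$ vertices. Grow $X$ inside it until $|N[X]|\ge 2m$. Then $|N[X]|<3m$, so $|R(X)|>m$. Since $X$ and $R(X)$ are anti-adjacent, $|X|<m$, and hence $|N(X)|>m$.

\medskip\noindent
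\textbf{Extending the spine.}
Let $T'$ arise from $T$ by extending the spine, and take $c(T')=3c(T)$. Induction, with $3m$ in place of $m$, gives a connected set $X$ with $|S_T(X)|,|R(X)|\ge3m$. Fewer than $m$ vertices of $R(X)$ have no neighbour in $S_T(X)$. We can therefore choose a minimal set $Y\se S_T(X)$ for which $B=N(Y)\cap R(X)$ has size at least $m$. By minimality, $|B|<2m$.

The set $X\cup Y$ is connected, and $R(X\cup Y)=R(X)\sm B$ has more than $m$ vertices. Each $v\in B$ has a neighbour $y\in Y$, which is the root of an induced copy of $T$ in $G[X\cup\{y\}]$. Since $v$ has no neighbour in $X$, it extends this copy to an induced copy of $T'$ with root $v$. Thus $B\se S_{T'}(X\cup Y)$, and $X\cup Y$ is the required set.

\medskip\noindent
\textbf{Adding a leg.}
Let $T'$ arise from $T$ by adding a leg on $t$ vertices. Put $c=c(T)$ and $M=(3t+1)m$, and take $c(T')=4(3t+1)c^2$, so that $|V(G)|\ge4c^2M$. We first find connected sets $X$ and $Y\se R(X)$ such that
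\begin{itemize}
\item[(a)] $|S_T(X)\cap N(Y)|\ge M$,
\item[(b)] $|R(X\cup Y)|\ge M$, and
\item[(c)] the component of $G[R(X)]$ containing $Y$ has at least $m$ vertices.
\end{itemize}

Induction in $G$, with $4cM$ in place of $m$, gives a connected set $X_1$ with $|S_T(X_1)|,|R(X_1)|\ge4cM$. Induction in $G[R(X_1)]$, with $4M$ in place of $m$, then gives a connected set $X_2\se R(X_1)$. Put
\[
A_1=S_T(X_1)\cap R(X_2),\qquad A_2=S_T(X_2)\cap R(X_1),
\]
where $S_T$, $R$ and $N$ always refer to $G$. The conclusion of the second application says that $|A_2|\ge4M$ and $|R(X_1\cup X_2)|\ge4M$.

\smallskip
\emph{Case 1: $|A_1|\le3M$.} Take $X=X_1$ and $Y=X_2$. The set $S_T(X_1)\se N(X_1)$ is disjoint from $X_2$, so $S_T(X_1)\sm A_1\se N(X_2)$. This gives~(a), and we already have~(b). Finally, $X_2\cup A_2$ is a connected subset of $R(X_1)$, which gives~(c).

\smallskip
\emph{Case 2: $|A_1|>3M$.} By Lemma~\ref{lem:comp}, there is a connected set $C\se R(X_1\cup X_2)$ with $|C|\ge m$. It is disjoint from $A_1\cup A_2$, and fewer than $m$ vertices of $A_1$ have no neighbour in it. Hence we can grow $Y$ inside $C$ until, for the first time, $|A_i\cap N(Y)|\ge M$ for some $i\in\{1,2\}$. With $X=X_i$, conditions (a) and~(c) hold. For the other index $j$, the stopping rule gives $|A_j\cap N(Y)|<M+m\le 2M$. So $A_j\sm N(Y)$ is a subset of $R(X\cup Y)$ of size more than $M$, which gives~(b).

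\smallskip
It remains to find the legs, given (a)--(c). Let $H$ be the component in~(c). By Lemma~\ref{lem:comp} it misses fewer than $m$ vertices of $R(X)$, so by~(b) it contains at least $M-m=3tm$ vertices of $R(Y)$. Lemma~\ref{lem:path} gives an induced path $P=p_1\cdots p_t$ in $H-Y$ that meets $N(Y)$ exactly in $p_1$. Let $A=S_T(X)\cap N(Y)$, pick any $a\in A$, and set
\[
Z=X\cup\{a\}\cup Y\cup P.
\]
This set is connected, because $a$ has neighbours in both $X$ and $Y$. The set $W=N[P\cup\{a\}]$ has at most $(t+1)m\le M-m$ vertices. By (a) and~(b), both $A\sm W$ and $R(Z)=R(X\cup Y)\sm W$ therefore have at least $m$ vertices. We finish by showing that $A\sm W\se S_{T'}(Z)$.

Let $v\in A\sm W$. Then $v\notin Z$, since $v\in N(X)$ and $v\ne a$. Take a shortest path from $v$ to $p_t$ in the connected graph $G[\{v\}\cup Y\cup P]$. This path is induced. It can enter $P$ only at $p_1$, so it contains all of $P$ and has at least $t$ vertices after $v$. These vertices lie in $R(X)$. Hence the first $t$ of them, together with an induced copy of $T$ in $G[X\cup\{v\}]$ with root $v$, form an induced copy of $T'$ in $G[Z\cup\{v\}]$ with root $v$.
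\end{proof}

\section{Conclusions}\label{sec:conc}

The proofs of Lemmas~\ref{lem:comp}, \ref{lem:path} and~\ref{lem:main} use only that size is monotone, subadditive, and zero on the empty set. They therefore also give the version of the theorem for \emph{masses} proved in~\cite{lpss2019}, which includes the case where a set is measured by its chromatic number. Each leg roughly squares $c(T)$, so our bound on $c(T)$ is doubly exponential, as is the corresponding bound in~\cite{lpss2019}. The earlier arguments do give one thing that ours does not: they place the spine vertices and the legs' starting points in distinct colour classes, and this is used in~\cite{csss2}.

It would be interesting to have an equally short proof of the theorem for all forests~\cite{csss1}. The difficulty for our approach is visible in Case~1. There we forget the copies of $T$ attached to $X_2$ and use only that $X_2$ is connected and has many neighbours and non-neighbours. This is enough to continue a path from a vertex with a neighbour in $X_2$, but it gives no control over where a branching subtree would be attached.

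\end{document}
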